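\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\new}[1]{{\em #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\rmaxb}{\overline{\R}_{\max}}
\newcommand{\set}[2]{\{#1\mid\,#2\}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\solve}{\mathsf{Solve}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\title[Noncommutative Mean Payoff Games]{Projection on Semimodules of
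Filtrations and Noncommutative Mean Payoff Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study two-sided max-plus linear systems whose unknowns are filtered
vector spaces, and whose coefficients are matrices over a field, weighted
by integers written in binary. They include the linear systems over a
family of noncommutative reflexive semirings, and they contain mean payoff
games as the case where all the spaces are lines. We show that the
canonical projector on the semimodule of solutions can be evaluated with
quasi-polynomially many operations, and with polynomially many when the
spaces have bounded dimension. More generally, we approximate within the
same bounds the fixed point of any contraction of the space of
filtrations. The proof uses a rank extractor to confine separating vectors
to subspaces of half the dimension, and ends in the recent polynomial
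algorithm for sup-norm contractions. As an application, we compute the
order of growth of the optimal value of semidefinite programs with monomial
weights, without any genericity assumption.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the computation of projections on idempotent
semimodules that are given by inequalities.

\citet{CGQ} based the duality theory of complete idempotent semimodules on
the \new{canonical projector} $P_\sS$, which sends a point $u$ to the
greatest element of the subsemimodule $\sS$ lying below $u$. Their
separating half-spaces and best approximations are explicit functions of
$P_\sS(u)$, and the semiring of scalars need not be commutative. Evaluating
$P_\sS$ is easy when generators of $\sS$ are known. When $\sS$ is the
solution set of a two-sided system $\bA x\leq\bB x$, it is not. Over the
max-plus semiring, merely deciding whether $\sS$ is trivial is equivalent
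to solving a mean payoff game \citep{AGG}. The complexity of these games,
questioned by \citet{GKK}, was settled in 2026. Quasi-polynomial algorithms
\citep{OAIq,SF} were followed by a polynomial one \citep{OAI}, which
applies to every contraction of $\R^M$ for the sup-norm; see \citet{Fe} and
\citet{Co}.

These algorithms work coordinate by coordinate. We consider here a
noncommutative problem, in which the right coordinates are part of the
unknown. Let $V=V_1\oplus\dots\oplus V_N$ be a vector space of dimension
$n$ over a field $\F$, with blocks $V_k$ of dimension at most $d$. The
unknown is a \new{filtration} of each block, that is, a decreasing family
of subspaces $x^c=x_1^c\oplus\dots\oplus x_N^c$ indexed by $c\in\R$. Given
linear maps $A_i,B_j:V\to W$ and integers $a_i,b_j$, the system reads
\begin{equation}\label{e-sys}
\sum_{i\in I}A_i\,x^{c-a_i}\subset\sum_{j\in J}B_j\,x^{c-b_j}
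\qquad\text{for all }c\in\R .
\end{equation}
A filtration of a line is a single number, and ordinary max-plus systems
are obtained for $d=1$ (Example~\ref{ex-mpg}). For larger $d$, we get in
particular the linear systems over the semiring of filtrations of a matrix
algebra, which is reflexive in the sense of Cohen, Gaubert and Quadrat
(Example~\ref{ex-refl}).

Two methods come to mind, and both are exponential. Value iteration may
need a number of steps proportional to the weights. Alternatively, one may
take a coordinate for every line of every block, but over a field with $q$
elements a block has about $q^{d-1}$ lines, and over $\R$ it has a
continuum of them.

Our main result (Theorem~\ref{th-proj}) is that the canonical projector on
the solution semimodule of~\eqref{e-sys} can be evaluated exactly with
\begin{equation}\label{e-time}
n^{O(\log d)}\,L^{O(1)}
\end{equation}
operations, where $L$ is the size of the input, the weights being written
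in binary. So we can decide within this bound whether there is a nontrivial
solution, and we can compute the value of the associated game
(Corollary~\ref{cor-value}). This follows from a statement which involves
neither linearity nor monotonicity (Theorem~\ref{th-fix}): the fixed point
of any contraction of the space of filtrations, for the sup metric, can be
approximated within the same bound, with a polynomial dependence on the
number of digits required. In \S\ref{sec-sdp}, we show that the value of
the game is the exponent with which the optimum of the semidefinite program
\[
\sup\Big\{\theta\ \Big|\ \exists Y\succ0,\quad
\theta\sum_i t^{a_i}A_iYA_i^{\top}\preceq\sum_j t^{b_j}B_jYB_j^{\top}\Big\}
\]
grows as $t\to\infty$. Hence this exponent is computed within the
bound~\eqref{e-time}, whatever the matrices $A_i,B_j$.

The method is the following. We project the contraction on the
subsemimodule generated by a family of subspaces of half the dimension, and
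we solve the projected problem recursively. If its solution is not the one
we seek, then it is separated from its own image by a vector of a hidden
basis of the true fixed point. The main observation
(Lemma~\ref{lem-local}) is that, for a suitable initial family, all the
separating vectors of a block lie in one computable subspace, again of half
the dimension. We add this subspace to the family. Each such step captures
a vector of the hidden basis, so $n$ steps are enough.

Let us situate these results. For $d=1$ we prove nothing new: the theorem
of \citet{OAI} is the base of our recursion, and we use it as a black box.
Polynomial fixed point algorithms are also known for $\ell_p$ norms
\citep{DFZ,FK}. Nested fixed points over finite lattices, which generalize
parity games, were treated by \citet{HS}. To our knowledge, no
subexponential bound was known for~\eqref{e-sys}, or for contractions of
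the space of filtrations. This space is the analogue, for a trivially
valued field, of the space of norms of \citet{GI}. The step from numbers to
subspaces is comparable to the one from bipartite matching to
noncommutative rank \citep{GGOW,IQS} and to its weighted form \citep{Hi}.
\citet{AGS} reduced nonarchimedean semidefinite programs to stochastic
games when the valuations of the individual matrix entries are generic.
Our class is different: the entries of a matrix share one weight, and
arbitrary linear dependences among them are allowed. Max-plus analogues of
completely positive maps were introduced by \citet{GS}. Three ingredients
of the proofs are borrowed. The initial family comes from the rank
extractor of \citet{GR}. Counting rounds by captured elements of an unknown
basis is the argument of \citet{Cl} for linear programming. Reducing a game
to a discounted one goes back to \citet{ZP}.

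Two limitations should be stated. We do not obtain a polynomial bound when
$d$ is unbounded. Also, \eqref{e-time} counts operations in $\F$. It is a
deterministic bound on bit operations over a finite field, but over $\Q$ we
only deduce a randomized one (Remark~\ref{rem-fields}).

\section{Preliminaries}\label{sec-prelim}
\subsection{The Semimodule of Filtrations}
Throughout, $V$ is a vector space of dimension $n\geq1$ over a field $\F$.
A \new{filtration} of $V$ is a map $x:V\to\R\cup\{\pm\infty\}$ such that
every \new{level}
\[
x^c=\set{v\in V}{x(v)\geq c},\qquad c\in\R,
\]
is a subspace. Thus $x(0)=+\infty$. By the \new{values} of $x$, we mean its
values at nonzero vectors. There are at most $n$ of them, because the
levels form a chain. Conversely, every nonincreasing, left continuous
family of subspaces is the family of levels of a filtration.

The set $X(V)$ of filtrations, ordered pointwise, is a complete lattice.
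We denote its binary supremum by $\oplus$, so that
\[
(x\oplus y)^c=x^c+y^c,\qquad (x\wedge y)^c=x^c\cap y^c .
\]
A real number $\lambda$ acts by $x\mapsto\lambda+x$, and this makes $X(V)$
a complete semimodule over the completed max-plus semiring $\rmaxb$. We
identify $\lambda$ with the filtration whose only value is $\lambda$. If
$\beta>0$, then $\beta x$ denotes the ordinary multiple of the function
$x$, which is again a filtration.

A basis $\sB$ of $V$ is \new{adapted} to $x$ if every level $x^c$ is
spanned by $x^c\cap\sB$. Adapted bases exist, and any basis with any list
of values defines a filtration to which it is adapted. By comparing
levels, we see that if $\sB$ is adapted to $x$, then
\begin{equation}\label{e-basis}
x\leq y\iff x(v)\leq y(v)\ \text{ for all }v\in\sB .
\end{equation}

A filtration is \new{finite} if its values are real. Finite filtrations
carry the metric
\[
\|x-y\|=\max_{v\neq0}|x(v)-y(v)| ,
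\]
which is the least $\tau$ such that $x\leq y+\tau$ and $y\leq x+\tau$. A
map that preserves the order and commutes with the addition of constants is
therefore nonexpansive. We denote by $\Omega_R$ the set of filtrations with
values in $[-R,R]$. It is a complete metric space, since the relations
$x(v+v')\geq\min(x(v),x(v'))$ and $x(\alpha v)=x(v)$, $\alpha\in\F^\times$,
pass to uniform limits.

\subsection{Two-Sided Systems}\label{sec-systems}
Let $(A_i)_{i\in I}$ and $(B_j)_{j\in J}$ be finite nonempty families of
linear maps from $V$ to a finite dimensional space $W$, and let
$a_i,b_j\in\Z$. We define $\bA,\bB:X(V)\to X(W)$ by
\[
(\bA x)^c=\sum_{i}A_i\,x^{c-a_i},\qquad (\bB x)^c=\sum_{j}B_j\,x^{c-b_j},
\]
so that~\eqref{e-sys} is the inequality $\bA x\leq\bB x$. The map $\bA$ is
residuated: $\bA x\leq y$ if and only if $x\leq\bA^\sharp y$, where
$(\bA^\sharp y)(v)=\min_i\,(y(A_iv)-a_i)$. So is $\bB$. In particular both
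maps preserve arbitrary suprema. Putting $T=\bA^\sharp\circ\bB$, we
rewrite~\eqref{e-sys} as $x\leq T(x)$, and we have
\begin{equation}\label{e-T}
T(x)(v)\geq c\iff A_iv\in\sum_{j}B_j\,x^{c+a_i-b_j}\ \text{ for all }i .
\end{equation}
The map $T$ preserves the order and commutes with the addition of
constants. Several inequalities are merged into one by taking the direct
sum of their target spaces.

\begin{exmp}[Max-Plus Systems]\label{ex-mpg}
Let the blocks be the coordinate lines of $\F^n$, so that the unknown is a
vector $(z_1,\dots,z_n)$ of $\rmaxb^n$. Let the $A_i$ and $B_j$ be matrix
units $E_{rl}$, with weights $a_{rl}$ and $b_{rl}$. Then~\eqref{e-sys} says
that $\max_l(a_{rl}+z_l)\leq\max_l(b_{rl}+z_l)$ for every $r$.
\end{exmp}

\begin{exmp}[A Noncommutative Reflexive Semiring]\label{ex-refl}
Let $\sK=X(\F^{p\times p})$. Define the product $kk'$ as the least
filtration such that $(kk')(AB)\geq k(A)+k'(B)$ for all matrices $A,B$,
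where $-\infty$ is absorbing. Then $\sK$ is a complete idempotent semiring,
noncommutative for $p\geq2$. Let $\varphi(C)=+\infty$ if $\tr C=0$, and
$\varphi(C)=0$ otherwise. We have $kk'\leq\varphi$ if and only if
$k(A)+k'(B)\leq0$ whenever $\tr(AB)\neq0$. Hence both residuals of
$\varphi$ by $k$ are obtained by replacing an adapted basis of $k$ by its
dual for the trace form, and changing the signs of the values. This
operation is an involution, which means that $\sK$ is reflexive. If $k$ has
values in $\Z\cup\{-\infty\}$, and if $A_i$ runs over the elements of an
adapted basis with finite value $a_i$, then $kx=\bA x$. So two-sided linear
systems over $\sK$ with such coefficients have the form~\eqref{e-sys}, with
$d=p^2$.
\end{exmp}

\subsection{Model of Computation}
A filtration is encoded by an adapted basis and the list of its values. By
\new{time} we mean the number of arithmetic operations and zero tests in
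$\F$, plus the number of bit operations spent on rational numbers. We
assume that $d^3$ distinct elements of $\F$ are available. Small fields are
dealt with in Remark~\ref{rem-fields}.

We shall use the following result of \citet[Section~6]{OAI}, in the form
given by \citet[Theorem~4.1]{Fe}, after a rescaling of the cube.

\begin{thm}[Sup-Norm Contractions]\label{th-oai}
There is a deterministic algorithm with the following property. Given
rationals $R,\eta>0$ and $0<\gamma<1$, and an evaluation oracle for a map
$F:[-R,R]^M\to[-R,R]^M$ such that
$\|F(z)-F(z')\|_\infty\leq(1-\gamma)\|z-z'\|_\infty$, it returns a rational
point $z$ with $\|F(z)-z\|_\infty\leq\eta$. Its queries are rational, and
its running time is polynomial in $M$ and in the lengths of
$R,\gamma,\eta$ and of the answers of the oracle. The number and the
lengths of the queries are polynomial in $M$ and in the lengths of
$R,\gamma,\eta$.
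\end{thm}

\section{Projectors, Separating Vectors and Fixed Points}\label{sec-fix}
\subsection{The Projector Attached to a Family of Subspaces}
A \new{spanning family} is a finite set $\sP$ of subspaces of $V$ whose sum
is $V$. The sum need not be direct. We write $\cup\sP$ for the union of the
members of $\sP$, and we define $P_\sP:X(V)\to X(V)$ by
\[
(P_\sP\,x)^c=\sum_{S\in\sP}S\cap x^c .
\]
Let $X_\sP$ be the set of filtrations each of whose levels is spanned by
vectors of $\cup\sP$. It is a complete subsemimodule of $X(V)$, and
$P_\sP\,x$ is its greatest element below $x$. In other words, $P_\sP$ is
the canonical projector on $X_\sP$. If $\sP=\{V_1,\dots,V_N\}$ is a direct
sum decomposition, then $X_\sP$ is the product $X(V_1)\times\dots\times
X(V_N)$ of the introduction.

\begin{lem}\label{lem-proj}
Let $\sP$ and $\sQ$ be spanning families.
\begin{enumerate}
\item[(i)] For all $y\in X(V)$,
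\begin{equation}\label{e-orth}
(P_\sP\,y)(v)=y(v)\qquad\text{for all }v\in\cup\sP .
\end{equation}
\item[(ii)] $P_\sP$ preserves the order, maps $\Omega_R$ to itself, and is
nonexpansive.
\item[(iii)] Every $x\in X_\sP$ has an adapted basis contained in
$\cup\sP$.
\item[(iv)] If $\cup\sQ\subset\cup\sP$, then $X_\sQ\subset X_\sP$ and
$P_\sQ\leq P_\sP$.
\end{enumerate}
\end{lem}
\begin{proof}
If $v\in S\in\sP$ and $y(v)\geq c$, then $v\in(P_\sP\,y)^c$. Together with
$P_\sP\,y\leq y$, this gives~(i). The map $P_\sP$ preserves the order,
commutes with the addition of constants, and fixes the constants because
$\sP$ spans $V$; this gives~(ii). For~(iii), run through the levels of $x$
from the smallest subspace up to $V$, completing the basis at each stage
with vectors of $\cup\sP$. Finally,~(iv) is clear from the definitions.
\end{proof}

Identity~\eqref{e-orth} is the orthogonality relation of the universal
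separation theorem of \citet{CGQ}. Indeed, $y(v)$ is the residual of $y$ by
the filtration equal to $0$ on $\F^\times v$ and to $-\infty$ outside
$\F v$, and these filtrations, for nonzero $v\in\cup\sP$, generate $X_\sP$.
So a vector $v$ with $y(v)>(P_\sP\,y)(v)$ separates $y$ from $X_\sP$. Our
next aim is to choose the family so that such vectors are easy to locate.

\subsection{Localization of the Separating Vectors}
Let $S$ be a subspace of dimension $k\geq2$, with a basis $e_1,\dots,e_k$,
and let $r=\lceil k/2\rceil$. For $\alpha\in\F$, put
\[
z_i(\alpha)=\sum_{j=1}^k\alpha^{ij}e_j,\qquad
Z_\alpha=\spn\{z_1(\alpha),\dots,z_r(\alpha)\} .
\]
We denote by $\sZ(S)$ the family of the $Z_\alpha$, where $\alpha$ runs
over $k^3$ distinct elements of $\F$. The determinant argument in the next
proof is that of \citet{GR}.

\begin{lem}\label{lem-design}
Every subspace $D\subset S$ of dimension greater than $k/2$ is the sum of
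the subspaces $D\cap Z$, $Z\in\sZ(S)$. In particular, $\sZ(S)$ spans $S$.
\end{lem}
\begin{proof}
Otherwise, some hyperplane $H$ of $D$ contains all the $D\cap Z$. The
codimension $\rho$ of $H$ in $S$ satisfies
$1\leq\rho\leq k-\lfloor k/2\rfloor=r$. Choose linear forms
$\phi_1,\dots,\phi_\rho$ on $S$ which define $H$ and are in echelon form:
there are indices $j_1<\dots<j_\rho$ such that $\phi_l(e_{j_l})\neq0$ and
$\phi_l(e_j)=0$ for $j>j_l$. Then $\phi_l(z_i(\alpha))$ is a polynomial in
$\alpha$ of degree exactly $ij_l$.

In the expansion of $\det(\phi_l(z_i(\alpha)))_{1\leq i,l\leq\rho}$, the
diagonal term has a larger degree than every other term, by the
rearrangement inequality. So this determinant is a nonzero polynomial, of
degree at most $kr(r+1)/2<k^3$. It does not vanish at one of the chosen
$\alpha$, and then $Z_\alpha+H=S$. Take $v\in D\setminus H$ and write
$v=z+v'$ with $z\in Z_\alpha$ and $v'\in H$. Then $z\in D\cap Z_\alpha$ and
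$z\notin H$, a contradiction.
\end{proof}

If $y$ is a finite filtration of $V$, the subspaces $S\cap y^c$ form a
chain which contains $\{0\}$. We denote by $S_y$ the largest member of this
chain whose dimension is at most $k/2$.

\begin{lem}[Localization]\label{lem-local}
Let $x,y$ be finite filtrations and let $\eta\geq0$. If $y(z)\leq
x(z)+\eta$ for all $z\in\cup\sZ(S)$, then $y(v)\leq x(v)+\eta$ for all
$v\in S\setminus S_y$.
\end{lem}
\begin{proof}
Let $v\in S\setminus S_y$, $c=y(v)$, and $D=S\cap y^c$. Since $v\in D$, the
subspace $D$ is not contained in $S_y$, and so $\dim D>k/2$. By
Lemma~\ref{lem-design}, $v$ is a sum of vectors $z\in D\cap(\cup\sZ(S))$.
Each of them satisfies $x(z)\geq y(z)-\eta\geq c-\eta$. As $x^{c-\eta}$ is
a subspace, it contains $v$.
\end{proof}

\subsection{The Fixed Point Theorem}
In the next statement, $L$ is a bound on $n$, on the number of members of
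$\sP$, and on the lengths of the rationals $R,\gamma,\eta$. The map $f$ is
given by a procedure which takes a filtration with rational values and
returns one, in time polynomial in $L$ and in the length of its argument.

\begin{thm}[Contractions of the Space of Filtrations]\label{th-fix}
Let $\sP$ be a spanning family of subspaces of dimension at most $d$, let
$0<\gamma<1$, and let $f:\Omega_R\to\Omega_R$ satisfy
\[
\|f(x)-f(y)\|\leq(1-\gamma)\|x-y\|\qquad\text{for all }x,y\in\Omega_R .
\]
For every $\eta>0$, we can compute deterministically, in time
$n^{O(\log d)}L^{O(1)}$, a filtration $x\in X_\sP\cap\Omega_R$ such that
\begin{equation}\label{e-resid}
\|x-P_\sP f(x)\|\leq\eta .
\end{equation}
In particular, $x$ is within $\eta/\gamma$ of the unique fixed point of
$P_\sP\circ f$.
\end{thm}
\begin{proof}
Put $\beta=1-\gamma$. By Lemma~\ref{lem-proj}(ii), $P_\sP\circ f$ is a
$\beta$-contraction of the complete space $\Omega_R$. It has a unique fixed
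point $h\in X_\sP$, and~\eqref{e-resid} implies $\|x-h\|\leq\eta/\gamma$.
We define a recursive procedure $\solve(\sP,\eta)$ which returns a point of
$X_\sP\cap\Omega_R$ satisfying~\eqref{e-resid}. The map $f$ is the same in
all the calls, and zero subspaces are always discarded from the families.

\medskip\noindent{\em Families of lines.}
Suppose that $\sP$ consists of lines $\F p_1,\dots,\F p_M$. Define
$\iota:[-R,R]^M\to X_\sP\cap\Omega_R$ and $\pi:\Omega_R\to[-R,R]^M$ by
\[
\iota(z)^c=\spn\set{p_m}{z_m\geq c},\qquad \pi(y)=(y(p_1),\dots,y(p_M)) .
\]
Both maps are nonexpansive, and $\iota\circ\pi=P_\sP$. So
$F=\pi\circ f\circ\iota$ is a $\beta$-contraction of the cube. Theorem
\ref{th-oai} gives $z$ with $\|F(z)-z\|_\infty\leq\eta$. We return
$x=\iota(z)$, for which $\|x-P_\sP f(x)\|=\|\iota(z)-\iota(F(z))\|\leq\eta$.

\medskip\noindent{\em General families.}
Otherwise, let $\eta'=\gamma\eta/2$. Initialize $\sQ$ with the lines of
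$\sP$, together with the members of $\sZ(S)$ for every $S\in\sP$ of
dimension at least $2$. Then repeat the following pass.
\begin{enumerate}
\item Compute $x=\solve(\sQ,\eta')$ and $y=f(x)$.
\item If $\|x-P_\sP\,y\|\leq\eta$, return $x$.
\item Otherwise, add $S_y$ to $\sQ$ for every $S\in\sP$ of dimension at
least $2$.
\end{enumerate}
At all times, $\sQ$ is a spanning family (Lemma~\ref{lem-design}),
$\cup\sQ\subset\cup\sP$, and the members of $\sQ$ have dimension at most
$\lceil d/2\rceil$. By induction on $d$, the recursive calls are correct. A
returned point lies in $X_\sQ\subset X_\sP$ and satisfies~\eqref{e-resid}.

\medskip\noindent{\em Number of passes.}
Fix a basis $\sB\subset\cup\sP$ adapted to $h$; the algorithm does not know
it. We claim that every pass which reaches step (3) brings a new vector of
$\sB$ into $\cup\sQ$. It will follow that there are at most $n+1$ passes.

Consider such a pass. From $\|x-P_\sQ\,y\|\leq\eta'$ and
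Lemma~\ref{lem-proj}(i),(iv), we get
\begin{gather}
x\leq P_\sQ\,y+\eta'\leq P_\sP\,y+\eta' ,\label{e-a}\\
y(z)\leq x(z)+\eta'\qquad\text{for all }z\in\cup\sQ .\label{e-b}
\end{gather}
Let $\Delta=\|x-h\|$. By contraction,
\begin{equation}\label{e-c}
\|P_\sP\,y-h\|\leq\beta\Delta .
\end{equation}
Since the test in step (2) fails, $\eta<\|x-P_\sP\,y\|\leq2\Delta$, and so
$\gamma\Delta>\eta'$. By~\eqref{e-a} and~\eqref{e-c}, we have $x\leq
h+\beta\Delta+\eta'$, where $\beta\Delta+\eta'<\Delta$. Thus the distance
$\Delta$ is reached on the other side: it is the least $\tau$ such that
$h\leq x+\tau$. By~\eqref{e-basis}, some $v\in\sB$ satisfies
$h(v)=x(v)+\Delta$. Using~\eqref{e-orth} and~\eqref{e-c}, we obtain
\[
y(v)=(P_\sP\,y)(v)\geq h(v)-\beta\Delta=x(v)+\gamma\Delta>x(v)+\eta' .
\]
By~\eqref{e-b}, $v\notin\cup\sQ$. Choose $S\in\sP$ containing $v$. It is
not a line, because the lines of $\sP$ belong to $\sQ$. As
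$\sZ(S)\subset\sQ$, inequality~\eqref{e-b} and Lemma~\ref{lem-local} show
that $v\in S_y$. So $v$ belongs to $\cup\sQ$ after step (3), which proves
the claim.

\medskip\noindent{\em Running time.}
The recursion has depth at most $\ell=\lceil\log_2d\rceil$. A call makes at
most $n+1$ recursive calls, on families with at most $n+d^3$ times as many
members as its own. Hence there are at most $(n+1)^\ell$ calls at each
depth, and every family has at most $L(n+d^3)^\ell$ members. The tolerances
have the form $\eta(\gamma/2)^s$ with $s\leq\ell$, so their lengths are
polynomial in $L$. The maps $\iota,\pi,P_\sP$, the subspaces $S_y$, and the
test in step (2) are evaluated by Gaussian elimination on the levels, of
which a filtration has at most $n+1$. Every filtration at which $f$ is
evaluated is of the form $\iota(z)$, where $z$ is a query or an output of
the algorithm of Theorem~\ref{th-oai}. So the lengths of the values do not
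accumulate from one pass to the next. Since $d\leq n$, the total time is
$n^{O(\log d)}L^{O(1)}$.
\end{proof}

The case $\sP=\{V\}$ gives the fixed point of $f$ itself, in time
$n^{O(\log n)}L^{O(1)}$. Strict contraction can be dispensed with in the
usual way.

\begin{cor}[Nonexpansive Maps]
Let $f$ be a nonexpansive self-map of $X_\sP\cap\Omega_R$, and let
$0<\epsilon<R$ have length at most $L$. A point $x$ with
$\|f(x)-x\|\leq\epsilon$ can be computed in time $n^{O(\log d)}L^{O(1)}$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{th-fix} to $(1-\gamma)f\circ P_\sP$, with
$\gamma=\epsilon/(2R)$ and $\eta=\epsilon/2$.
\end{proof}

\section{Projection on the Solutions of a Two-Sided System}\label{sec-sys}
We return to the setting of \S\ref{sec-systems}, with
$\sP=\{V_1,\dots,V_N\}$. The solutions of~\eqref{e-sys} form the complete
subsemimodule
\[
\sS=\set{x\in X_\sP}{\bA x\leq\bB x}=\set{x\in X_\sP}{x\leq T(x)} .
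\]
Let $u$ be a finite filtration with integer values. We wish to compute
$P_\sS(u)$. Since $P_\sS$ commutes with the addition of constants, we may
fix an integer $w\geq1$ such that the values of $u$ lie in $[-w,0]$ and
$|b_j-a_i|\leq w$ for all $i,j$. From now on, $L$ denotes the size of the
input: the number of entries of the matrices and of the basis of $u$, plus
the binary lengths of the weights and of the values of $u$.

\subsection{The Graph of a Solution}
Let $x\in X_\sP$ have no value equal to $+\infty$, and suppose that
$\lambda+x\leq T(x)$ for some real $\lambda$. Choose an adapted basis
$v_1,\dots,v_n$ in $\cup\sP$, and put $z_l=x(v_l)$. The \new{graph} of
$(x,\lambda)$ has as nodes the indices $l$ with $z_l>-\infty$. It has an
arc from $l$ to $m$ of weight $\omega=b_j-a_i$ for each pair $(i,j)$ such
that $\lambda+z_l\leq\omega+z_m$.

\begin{lem}\label{lem-graph}
Let $\lambda'$ and $z'_l$, for every node $l$, be real numbers such that
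$\lambda'+z'_l\leq\omega+z'_m$ for every arc $l\to m$ of weight $\omega$.
Let $x'\in X_\sP$ have the adapted basis $v_1,\dots,v_n$, with the values
$z'_l$ at the nodes and $-\infty$ elsewhere. Then $\lambda'+x'\leq T(x')$.
\end{lem}
\begin{proof}
Let $l$ be a node and let $i\in I$. Since $T(x)(v_l)\geq\lambda+z_l$,
formula~\eqref{e-T} expresses $A_iv_l$ as a linear combination of vectors
$B_jv_m$ with $z_m\geq\lambda+z_l+a_i-b_j$. Each of them corresponds to an
arc, so that $z'_m\geq\lambda'+z'_l+a_i-b_j$. By~\eqref{e-T} again,
$T(x')(v_l)\geq\lambda'+z'_l$. We conclude by~\eqref{e-basis}.
\end{proof}

\begin{lem}[Rounding]\label{lem-round}
Let $0\leq\delta<1/n$, and let $x\in X_\sP$ satisfy $x\leq u+\delta$ and
$x\leq T(x)+\delta$. Then there exists $x'\in\sS$ such that $x-n\delta\leq
x'\leq u$, and whose finite values are integers not less than $-nw$.
\end{lem}
\begin{proof}
Consider the graph of $(x,-\delta)$. Its arcs satisfy $z_l\leq\omega+z_m
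+\delta$. An elementary circuit therefore has weight at least
$-n\delta>-1$, and this weight, being an integer, is nonnegative. For a
node $l$, let $z'_l$ be the minimum, over all paths starting at $l$,
including the empty one, of the weight of the path plus $u(v_m)$, where $m$
is its last node. The minimum is reached by a path with at most $n-1$ arcs.
Hence $z'_l$ is an integer, $z'_l\geq-nw$, and $z'_l\geq z_l-n\delta$.
Moreover $z'_l\leq u(v_l)$, and $z'_l\leq\omega+z'_m$ for every arc. Apply
Lemma~\ref{lem-graph} with $\lambda'=0$, and use~\eqref{e-basis}.
\end{proof}

Taking $x=P_\sS(u)$ and $\delta=0$, we get $x'=x$ by maximality. Thus,
\begin{equation}\label{e-int}
\text{the finite values of }P_\sS(u)\text{ are integers in }[-nw,0] .
\end{equation}

\subsection{Computation of the Projector}
Put
\[
R=5nw,\qquad\gamma=\frac1{32n^2w},\qquad\beta=1-\gamma ,
\]
and define, for $x\in\Omega_R$ and $v\neq0$,
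\[
g(x)(v)=\max\big(-R,\ \min(u(v),T(x)(v))\big),\qquad f(x)=\beta g(x) .
\]
The level $g(x)^c$ is $V$ for $c\leq-R$, and $u^c\cap T(x)^c$ for $c>-R$.
So $g(x)$ is a filtration, with values in $[-R,0]$. If $x\leq x'+\tau$ with
$\tau\geq0$, then $g(x)\leq g(x')+\tau$. Hence $f$ is a $\beta$-contraction
of $\Omega_R$. Let $h$ be the fixed point of $P_\sP\circ f$.

\begin{prop}\label{prop-disc}
Let $\bar x=P_\sS(u)$. Then $\bar x\leq h$, and $\bar x(v)\geq h(v)-1/4$
for every $v\neq0$ such that $h(v)\geq-nw-1$.
\end{prop}
\begin{proof}
Let $\tau=\max_{v\neq0}(\bar x(v)-h(v))$, and suppose that $\tau>0$. We
have $\bar x\leq u$ and $\bar x\leq T(\bar x)\leq T(h)+\tau$, so that $\bar
x\leq g(h)+\tau$. The values of $\bar x$ being nonpositive, $\bar
x\leq\beta\bar x\leq f(h)+\beta\tau$. Applying $P_\sP$, we get $\bar x\leq
h+\beta\tau$, which contradicts the definition of $\tau$. Thus $\bar x\leq
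h$.

For the second assertion, consider the $n+1$ disjoint intervals
$[-s-w-1,-s)$, where $s=nw+1+k(w+1)$ and $0\leq k\leq n$. One of them
contains no value of $h$. Fix the corresponding $s$, so that $nw+1\leq
s\leq4nw$. Let $h_0$ be equal to $h$ where $h\geq-s$, and to $-\infty$
elsewhere. Then $h_0\in X_\sP$, and
\begin{equation}\label{e-gap}
h_0^c=h^c\qquad\text{for all }c\geq-s-w-1 .
\end{equation}
Put $\delta=8\gamma nw=1/(4n)$. Let $v\neq0$ satisfy $h(v)\geq-s$, and put
$c=h(v)-\delta$. Since $h\leq f(h)=\beta g(h)$, we have
\[
g(h)(v)\geq h(v)/\beta\geq h(v)-2\gamma s\geq c>-R .
\]
Therefore $u(v)\geq c$ and $T(h)(v)\geq c$. In formula~\eqref{e-T}, the
latter inequality only involves the levels of $h$ of index
$c+a_i-b_j\geq-s-\delta-w$. By~\eqref{e-gap}, these are levels of $h_0$
with the same index, and so $T(h_0)(v)\geq c$.

We have shown that $h_0\leq u+\delta$ and $h_0\leq T(h_0)+\delta$.
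Lemma~\ref{lem-round} yields $\bar x\geq h_0-n\delta=h_0-1/4$.
\end{proof}

\begin{thm}[Computation of the Canonical Projector]\label{th-proj}
Let $\sS$ be the semimodule of solutions of~\eqref{e-sys}, where the blocks
have dimension at most $d$, and let $u$ be a finite filtration with integer
values. Then $P_\sS(u)$ can be computed deterministically in time
$n^{O(\log d)}L^{O(1)}$.
\end{thm}
\begin{proof}
The values of $g(x)$ are among $-R$, the values of $u$, and the numbers
$z+b_j-a_i$, where $z$ is a value of $x$. So~\eqref{e-T} allows us to
evaluate $f$ in polynomial time. Theorem~\ref{th-fix}, with
$\eta=\gamma/8$, gives a filtration $x$ such that $\|x-h\|\leq1/8$.

Let $\bar x=P_\sS(u)$ and $v\neq0$. If $x(v)\geq-nw-1/2$, then
Proposition~\ref{prop-disc} gives $|\bar x(v)-x(v)|\leq3/8$, and
by~\eqref{e-int}, $\bar x(v)$ is the integer nearest to $x(v)$. If
$x(v)<-nw-1/2$, then $\bar x(v)\leq h(v)<-nw$, and by~\eqref{e-int}, $\bar
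x(v)=-\infty$. Hence $\bar x$ is obtained from $x$ by keeping the adapted
basis and rounding the values.
\end{proof}

A solution with no value $+\infty$ can be translated so as to lie below
$0$, and every solution $x$ which is not identically $-\infty$ yields such
a solution, except possibly when $x$ takes the value $+\infty$. In that
case, the filtration equal to $0$ on the nonzero vectors where $x=+\infty$,
and to $-\infty$ on the other ones, is a solution, as one sees by letting
$c\to+\infty$ in~\eqref{e-sys}. Thus~\eqref{e-sys} has a nontrivial
solution if and only if $P_\sS(0)$ is nontrivial, and it has a finite
solution if and only if $P_\sS(0)$ is finite.

We call \new{value} of the system the quantity
\[
\lambda_*=\sup\set{\lambda\in\R}{\lambda+\bA x\leq\bB x\text{ for some
finite }x\in X_\sP} .
\]
The name comes from the following game. The position is a nonzero vector
$v\in\cup\sP$. Player Min chooses $i$. Player Max writes $A_iv$ as a sum of
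terms $B_jv'$, with nonzero $v'\in\cup\sP$. Min selects one term, Max
receives $b_j-a_i$, and the play continues from $v'$. A player who cannot
move loses. By~\eqref{e-T}, a finite $x$ with $\lambda+x\leq T(x)$ is a
potential which guarantees to Max a mean payoff of at least $\lambda$ from
every position. In Example~\ref{ex-mpg}, this is the game of \citet{AGG}.

\begin{cor}[Value of a Noncommutative Mean Payoff Game]\label{cor-value}
If $\lambda_*$ is finite, then it is attained, and it is the arithmetic
mean of at most $n$ numbers of the form $b_j-a_i$. The value $\lambda_*$,
and a filtration attaining it when it is finite, can be computed in time
$n^{O(\log d)}L^{O(1)}$.
\end{cor}
\begin{proof}
Let $x$ be finite with $\lambda+x\leq T(x)$, and let $\mu$ be the least
mean weight of a circuit in the graph of $(x,\lambda)$, with $\mu=+\infty$
if there is no circuit. The inequalities of Lemma~\ref{lem-graph} have a
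solution $z'$ exactly when $\lambda'\leq\mu$. So $\lambda\leq\mu$, and
every real $\lambda'\leq\mu$ is feasible. A finite $\mu$ is the mean of at
most $n$ numbers $b_j-a_i$, and these means form a finite set. This proves
the first assertion.

A rational $\lambda=p/q$ is feasible if and only if the system with weights
$qa_i+p$ and $qb_j$ has a finite solution, which Theorem~\ref{th-proj}
decides. The tests $\lambda=-w$ and $\lambda=w+1$ detect infinite values.
Otherwise, $\lambda_*$ is a fraction in $[-w,w]$ with denominator at most
$n$, and $O(\log(2nw))$ steps of bisection identify it. A last projection,
for $\lambda=\lambda_*$, gives the filtration.
\end{proof}

\begin{rem}[Small Fields and Rational Data]\label{rem-fields}
The projection $P_\sS(u)$, and hence $\lambda_*$, is unaffected by an
extension of $\F$. To see this, let $x_0=P_\sP(u)$ and
$x_{k+1}=P_\sP(u\wedge T(x_k))$. This sequence is nonincreasing, and it
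dominates every solution below $u$. For each $c$, the level $x_k^c$ is
eventually constant, and each inclusion in~\eqref{e-sys} involves finitely
many levels. So the limit is $P_\sS(u)$. The sums, intersections, images
and preimages used in the iteration commute with field extensions. If $\F$
has fewer than $d^3$ elements, we may thus work in an extension of degree
$O(\log d)$. Hence Theorem~\ref{th-proj} and Corollary~\ref{cor-value} hold
over every field, and over a finite field they bound the number of bit
operations.

Over $\Q$, we have no control on the size of the basis vectors. However, a
computation of $\sigma$ field operations on inputs of length $L$ produces
numerators and denominators with at most $2^{O(\sigma)}L$ prime factors in
all. Modulo a random prime of $O(\sigma+\log L)$ bits, it follows the same
branches with probability at least $2/3$ \citep[cf.][]{Sc}. So $\lambda_*$,
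and the dimensions of the levels of $P_\sS(u)$, are computed by a
randomized algorithm using $n^{O(\log d)}L^{O(1)}$ bit operations, where
$L$ now includes the lengths of the entries.
\end{rem}

\subsection{A Two Dimensional Example}
Let $V=W=\F^2$ form a single block, let $p=e_1+e_2$, and let $C$ be the
nilpotent map with $Ce_1=p$ and $Ce_2=-p$. On the left we put the identity
with weight $0$ and $C$ with weight $w>0$. On the right we put the identity
with weight $0$. The inequality $\lambda+\bA x\leq\bB x$ means that
\[
\lambda\leq0\quad\text{and}\quad x(Cv)\geq x(v)+w+\lambda
\quad\text{for all }v\neq0 .
\]
The filtration equal to $0$ on $\F^\times p$ and to $-w$ outside $\F p$
shows that $\lambda_*=0$. If instead we insist that $(e_1,e_2)$ be adapted,
with values $z_1,z_2$, we need $\min(z_1,z_2)\geq\max(z_1,z_2)+w+\lambda$,
and the best $\lambda$ is $-w$. So the ordinary max-plus system, written in
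the given coordinates, misses the value by an arbitrary amount.

The example also shows how the missing direction is found. Take $u=0$, and
let $\sQ$ be a spanning family of lines not containing $\F p$. The fixed
point of $P_\sQ\circ f$ is the constant $x=-\beta R$. Its image $y=f(x)$
equals $-\beta R$ outside $\F p$, and $-\beta^2R$ on $\F^\times p$. Thus
the separating vectors are the nonzero multiples of $p$, and $V_y=\F p$ is
the subspace that step (3) adds to $\sQ$.

\section{Application: Nonarchimedean Semidefinite Programs}\label{sec-sdp}
Let $\F=\R$, and let $V_1,\dots,V_N$ be coordinate blocks of $\R^n$. For
$t\geq1$ and a symmetric matrix $Y$, put
\[
\Phi_t(Y)=\sum_it^{a_i}A_iYA_i^\top,\qquad
\Psi_t(Y)=\sum_jt^{b_j}B_jYB_j^\top .
\]
Let $\theta(t)$ be the supremum of the $\theta\geq0$ such that
$\theta\,\Phi_t(Y)\preceq\Psi_t(Y)$ for some block diagonal positive
definite $Y$. We use two standard facts of real algebraic geometry
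\citep{BCR,vdD}. A semialgebraic family of nonempty sets has a
semialgebraic selection. A positive semialgebraic function on a half-line
is asymptotic to $\kappa t^\mu$ as $t\to\infty$, for some $\kappa>0$ and
$\mu\in\Q$.

\begin{thm}[Growth of the Optimal Value]\label{th-sdp}
We have $\log\theta(t)/\log t\to\lambda_*$ as $t\to\infty$. If $\lambda_*$
is finite, then $\theta(t)\sim\kappa t^{\lambda_*}$ for some $\kappa>0$. In
particular, this exponent is computed in time $n^{O(\log d)}L^{O(1)}$.
\end{thm}
\begin{proof}
Let $x\in X_\sP$ be finite, with $\lambda+\bA x\leq\bB x$. Take an adapted
basis $v_1,\dots,v_n$ in $\cup\sP$, with values $z_l$, and put
$Y_t=\sum_lt^{z_l}v_lv_l^\top$. This matrix is block diagonal and positive
definite. By~\eqref{e-T}, each $A_iv_l$ is a linear combination, with
coefficients independent of $t$, of vectors $B_jv_m$ such that
$b_j+z_m\geq\lambda+a_i+z_l$. By the Cauchy--Schwarz inequality, there is a
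constant $\kappa_0>0$ such that, for all $t\geq1$ and all $i,l$,
\[
t^{\lambda+a_i+z_l}(A_iv_l)(A_iv_l)^\top\preceq\kappa_0\,\Psi_t(Y_t) .
\]
Summing over $i$ and $l$, we get $\theta(t)\geq
t^\lambda/(n|I|\kappa_0)$. Hence
$\liminf\log\theta(t)/\log t\geq\lambda_*$.

Conversely, let $\lambda\in\Q$ be such that $\theta(t)>t^\lambda$ for
arbitrarily large $t$. The set of these $t$ is semialgebraic, so it
contains a half-line, on which we can select a semialgebraic, block
diagonal $Y_t\succ0$ with $t^\lambda\Phi_t(Y_t)\preceq\Psi_t(Y_t)$. For
$\phi\in\R^n\setminus\{0\}$, let $\nu(\phi)$ be the exponent of growth of
$\phi^\top Y_t\phi$, and let $\nu(0)=-\infty$. Then $\nu$ is invariant
under nonzero scalings, and
$\nu(\phi+\phi')\leq\max(\nu(\phi),\nu(\phi'))$. Moreover, $\nu(\phi)$ is
the maximum of $\nu$ over the block components of $\phi$. Thus the sets
$\set{\phi}{\nu(\phi)<c}$ are subspaces which split along the blocks, and
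$\nu$ takes finitely many values. The formula
\[
x^c=\set{\phi}{\nu(\phi)<c}^\perp
\]
therefore defines a finite filtration $x\in X_\sP$. Evaluating the matrix
inequality at a vector $\psi$ and comparing exponents, we find
\begin{equation}\label{e-norms}
\lambda+\max_i\big(a_i+\nu(A_i^\top\psi)\big)\leq
\max_j\big(b_j+\nu(B_j^\top\psi)\big) .
\end{equation}
Suppose that $\psi$ is orthogonal to $\sum_jB_jx^{c-b_j}$. Then
$\nu(B_j^\top\psi)<c-b_j$ for all $j$. By~\eqref{e-norms},
$\nu(A_i^\top\psi)<c-\lambda-a_i$ for all $i$, so $\psi$ is orthogonal to
$\sum_iA_ix^{c-\lambda-a_i}$. This proves that $\lambda+\bA x\leq\bB x$,
whence $\lambda\leq\lambda_*$. So
$\limsup\log\theta(t)/\log t\leq\lambda_*$.

When $\lambda_*$ is finite, the semialgebraic function $\theta$ is finite
and positive for large $t$, and its exponent of growth must be $\lambda_*$.
The last assertion follows from Corollary~\ref{cor-value}.
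\end{proof}

If $\lambda_*>0$, the inequality $\Phi_t(Y)\preceq\Psi_t(Y)$ has a block
diagonal solution $Y\succ0$ for all large $t$. If $\lambda_*<0$, it has
none for large $t$. By Corollary~\ref{cor-value}, the remaining case
$\lambda_*=0$ requires a nonempty sum of at most $n$ differences $b_j-a_i$
to vanish. We conclude:

\begin{cor}
Suppose that no nonempty sum of at most $n$ numbers $b_j-a_i$, with
repetitions allowed, is zero. Then, for arbitrary real matrices $A_i,B_j$,
one can decide in time $n^{O(\log d)}L^{O(1)}$ whether
$\Phi_t(Y)\preceq\Psi_t(Y)$ has a block diagonal positive definite solution
for all large $t$.\qed
\end{cor}

The assumption excludes finitely many hyperplanes of weights, and it
cannot simply be dropped. With all the weights equal to zero,
$\Phi_t(Y)\preceq\Psi_t(Y)$ is an arbitrary homogeneous linear matrix
inequality in $Y$, and the exponent alone does not decide it.

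\end{document}
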